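\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,enumerate}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\title{A short proof of the linear bound for cubes versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n$ be the graph of the $n$-dimensional cube and let $r(Q_n,K_s)$ be the least $N$ for which the complement of every $K_s$-free graph on $N$ vertices contains $Q_n$. Conlon, Fox, Lee and Sudakov proved that $r(Q_n,K_s)\le c_s2^n$, where $c_s$ depends only on $s$. We give a short, self-contained proof of this theorem. It consists of one greedy pass through the coordinates of the cube, followed by one count, and it is the same for every $s$.
\end{abstract}

\section{Introduction}

Given two graphs $G$ and $H$, their \emph{Ramsey number} $r(G,H)$ is the least $N$ with the property that, however the edges of $K_N$ are colored red and blue, there is a red $G$ or a blue $H$. We are concerned with the case where $G$ is large and sparse and $H$ is a clique of fixed order $s$.

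If $G$ is connected, then
\[ r(G,K_s)\ge (s-1)(|G|-1)+1, \]
as Chv\'atal and Harary \cite{CH72} saw by letting the red edges form $s-1$ disjoint copies of $K_{|G|-1}$. Graphs which attain this bound are called \emph{$s$-good}. Chv\'atal \cite{C77} proved that every tree has this property, and Burr and Erd\H{o}s \cite{BE83} began a systematic search for further examples. Large connected graphs are now known to be $s$-good if they have bounded degree and sublinear bandwidth \cite{ABS13}, or bounded degeneracy and small separators \cite{NR09}.

Neither result covers the \emph{cube} $Q_n$, whose vertices are the vectors in $\{0,1\}^n$ and whose edges are the pairs at Hamming distance one. Burr and Erd\H{o}s asked whether large cubes are nevertheless $s$-good. Embedding the vertices one at a time gives only $r(Q_n,K_s)=O_s(n^{s-2}2^n)$, and the polynomial factor was first removed by Conlon, Fox, Lee and Sudakov \cite{CFLS16}. Our purpose is to give a short proof of their theorem, in the following explicit form.

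\begin{theorem}\label{thm:main}
For all $s\ge 3$ and $n\ge 1$,
\[ r(Q_n,K_s)\le (2s)^{6s(s-1)}\,2^n. \]
\end{theorem}

The proof in \cite{CFLS16} has four stages. The colored graph is decomposed into $s-2$ nested families of sets. The cube is given $s-2$ nested tilings, whose tiles are matched to these sets so that adjacent tiles have low blue density between them. The density bounds are converted into degree bounds, and then the cube is embedded. Most of the work lies in showing that the tiling can always be continued.

Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan \cite{FGMSS16,FGMSS14} went on to prove that $Q_n$ is $s$-good for $n$ large. This stronger result implies a linear bound, but its proof is longer and contains a version of the tiling argument. Two recent advances on sparse graphs do not directly give such a bound. The general estimate of Dragani\'c and Sudakov \cite[Theorem 1.5]{DS26} loses a power of $n$ when applied to $Q_n$, while the cube supplied by the bound $r(Q_n,Q_n)=O(2^n)$ of \cite{O26} may be blue.

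We neither decompose the colored graph in advance nor try to complete a tiling. Instead, each subcube keeps a set of candidate images, and we split the subcubes along one coordinate at a time. Before a subcube is split, we ask whether its candidate set contains a blue neighborhood large enough to hold it. If so, the subcube moves into that neighborhood. This lowers the blue clique number, so it happens at most $s-2$ times to any vertex of the cube. If not, the candidate set has small blue degree, which is just what is needed for the edges between the two halves of the subcube. Since both answers are useful, we never have to prove that a suitable neighborhood exists. A single degree condition is carried through the process, and only at the end do we check that enough candidates remain.

Several ingredients come from earlier work. From \cite{CFLS16} we take the use of subcubes with prescribed initial coordinates, treated in order of decreasing size, and the idea of a tolerance which depends on relative codimension and worsens by one factor for each level of nesting. Choosing sets as one goes, after discarding vertices of high blue degree to adjacent sets, appears in \cite[Section 2]{FGMSS16} and \cite[Section 3]{FGMSS14}, for colorings whose blue degrees are assumed to be small. Embedding by means of candidate sets is standard (see, for example, \cite{GRR00}). What is new is the arrangement of these ideas into one process, which makes the decomposition, the analysis of the tiling and the separate cleaning stage unnecessary.

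Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, which uses no outside results. Section \ref{sec:remarks} contains two further remarks. We write $[N]=\{1,\ldots,N\}$. Constants have been chosen for convenience.

\section{Clique versus cube}\label{sec:proof}

Put
\[ L=(8s^3)^{2s}=(2s)^{6s} \qquad\text{and}\qquad N=L^{s-1}2^n, \]
and suppose that the edges of the complete graph on $[N]$ have been colored with no blue $K_s$. Our task is to find a red $Q_n$.

For a vertex $x$ of the cube, let $x^i$ be the neighbor obtained by changing its $i$th coordinate. A \emph{$d$-block} is a subcube, with $2^{n-d}$ vertices, obtained by prescribing the first $d$ coordinates. Note that $x$ and $x^{d+1}$ lie in the same $d$-block. On the other hand, if $C$ is a $d$-block and $1\le i\le d$, then $C^i=\{x^i:x\in C\}$ is a $d$-block disjoint from $C$.

\subsection{Moving the subcubes}

At any time, each $x\in Q_n$ has a \emph{home} $S(x)\subseteq[N]$, a \emph{candidate set} $A(x)\subseteq S(x)$ and a \emph{rank} $k(x)$. At the outset, $S(x)=A(x)=[N]$ and $k(x)=s-1$, and we regard the $0$-block $Q_n$ as receiving this home at the start of round $0$.

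We update these data in rounds $d=0,1,\ldots,n-1$. At the end of round $d$, we also fix a \emph{weight} $w_{d+1}(x)\in(0,1)$ for each $x$. The rules below treat all members of a $d$-block alike. Hence, throughout round $d$, the data and the weights $w_1,\ldots,w_d$ are constant on each $d$-block $C$, and we may write $A(C)$, $k(C)$ and so on.

\begin{quote}
\textbf{Round $d$.} As long as there is a $d$-block $C$ and a vertex $v\in A(C)$ with at least $L^{k(C)-1}|C|$ blue neighbors in $A(C)$, choose a set $S$ consisting of exactly $L^{k(C)-1}|C|$ of these neighbors and \emph{move} $C$ to $S$, as follows.
\begin{itemize}
\item[(a)] Set $S(C)=A(C)=S$ and decrease $k(C)$ by one.
\item[(b)] Delete the vertices of $S$ from $A(y)$ for every $y\notin C$.
\item[(c)] For each $1\le i\le d$, delete from $A(C^i)$ every vertex which has more than $w_i(C)^{k(C)+k(C^i)}|S|$ blue neighbors in $S$. Here $k(C)$ is the new rank.
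\end{itemize}
When no further move is possible, define, for each $x$,
\[ w_{d+1}(x)=\frac{2^{-(d-h)/(2s)}}{8s^3}, \]
where $h$ is the round in which $x$ received its current home.
\end{quote}

We say that $x$ \emph{moves} whenever a block containing it does. Candidate sets only ever shrink, and if $x$ received its current home in round $h$, then
\begin{equation}\label{eq:home}
|S(x)|=L^{k(x)}2^{n-h}.
\end{equation}

\begin{proposition}\label{prop:basic}
The following hold for every $x\in Q_n$.
\begin{enumerate}[(i)]
\item We always have $k(x)\ge1$. Hence $x$ moves at most $s-2$ times, and every round terminates.
\item We have $w_i(x)=w_i(x^i)$ for each $i$, and $\sum_{i=1}^n w_i(x)<\frac{1}{2s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The set $A(x)$ never contains a blue clique of order $k(x)+1$. This is true at the outset, and it remains true when $x$ moves, since the new candidate set lies in the blue neighborhood of a vertex of the old one. A move requires a blue edge in $A(x)$, so it can only take place when $k(x)\ge2$.

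(ii) The weight $w_i$ is fixed at the end of round $i-1$, so it is constant on the $(i-1)$-block containing $x$ and $x^i$. For the second claim, recall that $2^{-u}\le 1-u/2$ for $0\le u\le1$. The weights fixed while $x$ has a given home therefore sum to at most
\[ \frac{1}{8s^3}\sum_{j\ge0}2^{-j/(2s)}\le\frac{4s}{8s^3}=\frac{1}{2s^2}, \]
and $x$ has at most $s-1$ homes in all.
\end{proof}

\subsection{Maintaining a maximum degree condition}

The purpose of step (c) is to preserve the following property.

\begin{quote}
\textbf{Maximum degree condition in direction $i$.} For every $x\in Q_n$, each vertex of $A(x^i)$ has at most $w_i(x)^{k(x)+k(x^i)}|S(x)|$ blue neighbors in $A(x)$.
\end{quote}

\begin{proposition}\label{prop:degree}
Let $1\le i\le n$.
\begin{enumerate}[(i)]
\item The condition in direction $i$ holds at the end of round $i-1$ and after every later move.
\item If a $d$-block $C$ with $d\ge i$ moves and $x\in C^i$, then step (c) deletes at most $w_i(x)|S(x)|$ vertices from $A(x)$.
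\end{enumerate}
\end{proposition}

\begin{proof}
(i) At the end of round $d=i-1$, the vertices $x$ and $x^i$ have the same candidate set and the same rank $k\le s$. Suppose that they received their current home in round $h$. Since no move is possible, \eqref{eq:home} shows that each vertex of $A(x^i)=A(x)$ has fewer than
\[ L^{k-1}2^{n-d}=\frac{2^{-(d-h)}}{L}\,|S(x)|=w_i(x)^{2s}|S(x)|\le w_i(x)^{2k}|S(x)| \]
blue neighbors in $A(x)$, as required.

Now let a block $C$ move in a later round. If $x\in C$, then $x^i\in C^i$ and step (c) enforces the condition for $x$. If $x\notin C$, then $S(x)$ is unchanged, while candidate sets and ranks can only decrease. Since $w_i(x)<1$, the condition for $x$ persists.

(ii) Suppose that $C$ moves to $S$. Write $w=w_i(x)=w_i(C)$ and let $a$ be the value of $k(C)+k(x)$ after the move. Just before the move, $S$ was a subset of $A(x^i)$, so, by (i), each of its vertices had at most $w^{a+1}|S(x)|$ blue neighbors in $A(x)$. If $D$ is the set deleted from $A(x)$ in step (c), then counting the blue edges between $D$ and $S$ gives
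\[ |D|\cdot w^a|S|\le |S|\cdot w^{a+1}|S(x)|. \]
That is, $|D|\le w|S(x)|$.
\end{proof}

\subsection{Embedding the cube}

After the last round, the maximum degree condition holds in all $n$ directions. We now go through the vertices $x$ of the cube in any order. For each, we choose an image $f(x)\in A(x)$ which is unused and is not joined in blue to any $f(x^i)$ already chosen. If this is always possible, then $f$ is an embedding of $Q_n$ in red.

Fix $x$, and let $S$ be its final home and $k$ its final rank. Let $C$ be the block containing $x$ which received this home, so that $C=Q_n$ if $x$ never moved. At the moment when $C$ received $S$, we had $A(x)=S$, every member of $C$ had rank $k$, and $|S|=L^k|C|$. A vertex of $S$ can have become unavailable as an image of $x$ in only two ways.

First, it may have been \emph{taken}, meaning that it lies in a set to which some block moved later, or that it is already an image. This covers all deletions from $A(x)$ in step (b). From the moment when $C$ received $S$, the candidate sets of all $y\notin C$ are disjoint from $S$. Moreover, every block which moves later is either contained in $C$ or disjoint from it. Thus only blocks and vertices inside $C$ can take vertices of $S$. A block which drops to rank $j$ takes $L^j$ vertices for each of its members. Each $y\in C$ drops to each of the ranks $k-1,\ldots,1$ at most once, and takes one more vertex as its image. Hence, the number of vertices of $S$ which are taken is at most
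\[ (L^{k-1}+\cdots+L+1)\,|C|<\frac{|S|}{L-1}<\frac{|S|}{2}. \]

Second, for some $i$, it may have been deleted in step (c) during one of the at most $s-2$ moves of $x^i$, or it may be a blue neighbor in $A(x)$ of the vertex $f(x^i)\in A(x^i)$. By Proposition \ref{prop:degree}, each of these at most $s-1$ events rules out at most $w_i(x)|S|$ vertices. By Proposition \ref{prop:basic}, the total over all $i$ is at most
\[ (s-1)\sum_{i=1}^n w_i(x)\,|S|<\frac{|S|}{2}. \]

Some vertex of $S$ is therefore available as $f(x)$. This proves Theorem \ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:remarks}

The argument applies with little change to any Cartesian product $G=G_1\times\cdots\times G_n$ with $2\le|G_i|\le q$ for all $i$. Blocks are again defined by prescribing initial coordinates, and $2^{n-d}$ is replaced throughout by the size of a $d$-block. This size falls by a factor of at least two in each round, which is all that the proof of Proposition \ref{prop:degree}(i) requires. A vertex now has up to $q-1$ neighbors in direction $i$, and we impose step (c) and the degree condition for each of them. This multiplies the last count by $q-1$, which is absorbed if $8s^3$ is replaced by $8qs^3$ in the weights and in $L$. We obtain
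\[ r(G,K_s)\le (8qs^3)^{2s(s-1)}|G|. \]

The constant in Theorem \ref{thm:main} is a little smaller than the value $s^{15s^2}$ given in \cite{CFLS16} for $s\ge5$, though the separate arguments there for $s=3$ and $s=4$ give better constants than ours. A standard first moment calculation shows that any constant $c_s$ which is valid for all $n$ must be at least exponential in $s$. Indeed, let $s\ge36$ and $n=\lfloor(s-1)/35\rfloor$, and color each edge of $K_{3^n}$ red with probability $1/16$, independently. The expected number of red copies of $Q_n$ is at most $(3/4)^{n2^n}\le 9/16$. Since $(16/15)^{35/2}>3$, the expected number of blue copies of $K_s$ is at most $1/s!$. Hence $r(Q_n,K_s)>3^n$ and $c_s>(3/2)^n$. It would be interesting to know whether one may take $c_s=2^{O(s)}$.

\begin{thebibliography}{99}

\bibitem{ABS13}
P. Allen, G. Brightwell and J. Skokan, Ramsey-goodness -- and otherwise, {\it Combinatorica} {\bf 33} (2013), 125--160.

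\bibitem{BE83}
S. A. Burr and P. Erd\H{o}s, Generalizations of a Ramsey-theoretic result of Chv\'atal, {\it J. Graph Theory} {\bf 7} (1983), 39--51.

\bibitem{C77}
V. Chv\'atal, Tree-complete graph Ramsey numbers, {\it J. Graph Theory} {\bf 1} (1977), 93.

\bibitem{CH72}
V. Chv\'atal and F. Harary, Generalized Ramsey theory for graphs, III. Small off-diagonal numbers, {\it Pacific J. Math.} {\bf 41} (1972), 335--345.

\bibitem{CFLS16}
D. Conlon, J. Fox, C. Lee and B. Sudakov, Ramsey numbers of cubes versus cliques, {\it Combinatorica} {\bf 36} (2016), 37--70.

\bibitem{DS26}
N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, preprint (2026), arXiv:2612.02430.

\bibitem{FGMSS16}
G. Fiz Pontiveros, S. Griffiths, R. Morris, D. Saxton and J. Skokan, On the Ramsey number of the triangle and the cube, {\it Combinatorica} {\bf 36} (2016), 71--89.

\bibitem{FGMSS14}
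G. Fiz Pontiveros, S. Griffiths, R. Morris, D. Saxton and J. Skokan, The Ramsey number of the clique and the hypercube, {\it J. London Math. Soc.} {\bf 89} (2014), 680--702.

\bibitem{GRR00}
R. L. Graham, V. R\"odl and A. Ruci\'nski, On graphs with linear Ramsey numbers, {\it J. Graph Theory} {\bf 35} (2000), 176--192.

\bibitem{NR09}
V. Nikiforov and C. C. Rousseau, Ramsey goodness and beyond, {\it Combinatorica} {\bf 29} (2009), 227--262.

\bibitem{O26}
OpenAI, The hypercube Ramsey number has linear order, preprint (2026), available at github.com/openai/math.

\end{thebibliography}
\end{document}
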